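\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\def\d{\partial}
\def\f{\frac}
\def\g{\mathfrak g}
\def\fb{\mathfrak b}
\def\fn{\mathfrak n}
\def\fr{\mathfrak r}
\def\fh{\mathfrak h}
\def\K{\mathcal K}
\def\M{\mathcal M}
\def\N{\mathcal N}
\newenvironment{pf}{\par\noindent\emph{Proof}. }{\hspace*{\fill}\rule{1.3ex}{1.3ex}\par\medskip}

\begin{document}
\title{Bi-flat $F$-manifolds, L\'evy transformations\\ and Painlev\'e equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lorenzoni proved that a semisimple bi-flat $F$-manifold comes from a homogeneous solution of the Darboux-Egorov system, provided that the eigenvalues of $E\circ$ are canonical coordinates. We remove this assumption. Near a generic point, and after reparametrizing the canonical coordinates, every $n$-dimensional bi-flat $F$-manifold in his sense is obtained from such a solution by at most $n$ adjoint L\'evy transformations. These transformations can be dispensed with if and only if $n\le 3$. The result follows from a structure theorem which holds for arbitrary eventual identities and any number of compatible flat structures. In dimension three, allowing a constant eigenvalue gives semisimple bi-flat $F$-manifolds governed by the full families of Painlev\'e V and Painlev\'e III.
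\end{abstract}

\section{Introduction}

A \emph{semisimple flat structure} $(\nabla,\circ,e)$ on a manifold consists of a product with unit $e$, whose structure constants are $c^i_{jk}=\delta^i_j\delta^i_k$ in canonical coordinates $u^1,\dots,u^n$, and a flat torsionless connection with $\nabla_lc^i_{jk}=\nabla_jc^i_{lk}$ and $\nabla e=0$. Two such structures $(\nabla^{(1)},\circ,e)$ and $(\nabla^{(2)},*,E)$ are \emph{compatible} if
\begin{itemize}
\item $E$ is an eventual identity, that is, $E=\sum_iE^i(u^i)\f{\d}{\d u^i}$ with all $E^i\ne0$, and $X*Y=E^{-1}\circ X\circ Y$;
\item the connections are almost hydrodynamically equivalent, that is, $\Gamma^{(1)i}_{ij}=\Gamma^{(2)i}_{ij}$ for $i\ne j$.
\end{itemize}
Following Arsie and Lorenzoni \cite{AL-DE}, we call a manifold with two compatible structures a \emph{semisimple bi-flat $F$-manifold}. The definition in \cite{L} also asks that the eigenvalues $E^i$ of $E\circ$ be functionally independent, so that none of them is constant. In this case we call the manifold \emph{nondegenerate}.

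We call \emph{adapted} any coordinates of the form $x^i=x^i(u^i)$, and write $\d_i=\f{\d}{\d x^i}$, $T=\sum_i\d_i$, $D=\sum_ix^i\d_i$. The homogeneous Darboux-Egorov system is
\begin{align}
&\d_k\beta_{ij}=\beta_{ik}\beta_{kj},\qquad i,j,k\text{ distinct},\label{ED1}\\
&T(\beta_{ij})=0,\qquad D(\beta_{ij})=(d_i-d_j-1)\beta_{ij},\label{ED2}
\end{align}
and the equations for its Lam\'e coefficients are
\begin{align}
&\d_jH_i=\beta_{ij}H_j,\qquad i\ne j,\label{L1}\\
&T(H_i)=0,\qquad D(H_i)=d_iH_i.\label{L2}
\end{align}
Lorenzoni \cite[Theorem 2.1]{L} showed that a solution of \eqref{ED1}--\eqref{L2} defines a bi-flat $F$-manifold with $e=T$, $E=D$ and $\Gamma^i_{ij}=\d_j\ln H_i$. He asked whether all bi-flat $F$-manifolds arise in this way, and proved that they do under the additional assumption $E^i=u^i$ \cite[Theorem 2.2]{L}. For $n=3$ he reduced the system to Painlev\'e VI.

The later classification results that we know of keep the assumption that $E$ is an Euler field, and it is now usually part of the definition (see for instance \cite{AL26}). Under it, the semisimple structures are described by monodromy data \cite{Cotti}. Regular non-semisimple structures give Painlev\'e V and IV in dimension three \cite{AL-multi}, and Painlev\'e III and II in dimension four \cite{KM}. Structures with more than two flat connections were studied in \cite{AL-multi} when the units are powers of an Euler field.

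Here we make no assumption on the eventual identities. Our results are the following.
\begin{itemize}
\item For any family of compatible flat structures, finitely many L\'evy transformations split the rotation coefficients into blocks of three explicit types (Theorem \ref{general}).
\item In the nondegenerate bi-flat case all blocks solve (\ref{ED1},\ref{ED2}), and $n$ transformations suffice. For $n\le3$ none is needed (Theorem \ref{main}). For every $n\ge4$ they cannot be avoided (Proposition \ref{example}). This answers the question of \cite{L} in every dimension.
\item For $n=3$ and distinct eigenvalues, the only nonlinear equations that occur are those of Painlev\'e VI, V, III and Weierstrass. The full families of Painlev\'e V and III are realized (Theorem \ref{three}).
\end{itemize}
All data are holomorphic, and our statements are local: they hold near each point of an open dense set. We do not treat non-semisimple products.

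Section 2 collects the tools, and Section 3 contains the classification. Section 4 deals with dimension three, and Section 5 with the examples in dimension $n\ge4$.

\section{Flat structures and symmetries of the Darboux system}

We work on a polydisc in adapted coordinates, which we replace by a smaller one when necessary. There is no summation convention. A vector field is \emph{diagonal} if it has the form $X=\sum_iX^i(x^i)\d_i$. Its \emph{support} is the set of indices $i$ with $X^i\not\equiv0$.

\subsection{Symmetries}

The following criterion is essentially contained in \cite{L,AL-multi}.

\begin{proposition}\label{crit}
Let functions $\Gamma^i_{ij}$ $(i\ne j)$ be given, and let $X$ be diagonal with nowhere vanishing components. These functions are Christoffel symbols of a flat structure with unit $X$ and structure constants $\delta^i_j\delta^i_k/X^i$ if and only if
\begin{align}
&\d_k\Gamma^i_{ij}=\Gamma^i_{ij}\Gamma^j_{jk}+\Gamma^i_{ik}\Gamma^k_{kj}-\Gamma^i_{ij}\Gamma^i_{ik},\qquad i,j,k\text{ distinct},\label{ts}\\
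&X(\Gamma^i_{ij})+(\d_jX^j)\Gamma^i_{ij}=0,\qquad i\ne j.\label{sym}
\end{align}
The flat structure is then unique.
\end{proposition}

\begin{pf}
The forms $\Gamma^i_{ij}dx^j$ do not depend on the adapted coordinates, so we may assume $X=\sum_i\d_i$. Compatibility with the product and $\nabla X=0$ then mean that $\Gamma^i_{jk}=0$ for distinct indices, $\Gamma^i_{jj}=-\Gamma^i_{ij}$, and $\Gamma^i_{ii}=-\sum_{l\ne i}\Gamma^i_{il}$. Hence $\nabla Y=0$ reads
$$\d_jY^i=\Gamma^i_{ij}(Y^j-Y^i)\quad(j\ne i),\qquad X(Y^i)=0.$$
The integrability conditions of this system are \eqref{ts} and $X(\Gamma^i_{ij})=0$.
\end{pf}

Fix a flat structure. By \eqref{ts} we can write $\Gamma^i_{ij}=\d_j\ln H_i$, and \eqref{ts} becomes \eqref{ED1} for the rotation coefficients $\beta_{ij}=\d_jH_i/H_j$. We call any diagonal solution $X$ of \eqref{sym} a \emph{symmetry}. The symmetries form a Lie algebra. Those with nowhere vanishing components are exactly the units of the compatible flat structures. Equation \eqref{sym} is equivalent to
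\begin{equation}\label{XH}
X(H_i)=c^X_i(x^i)H_i
\end{equation}
for some functions $c_i^X$ of one variable. It follows that
\begin{equation}\label{inv}
X(\beta_{ij})=(c_i^X-c_j^X-\d_jX^j)\beta_{ij},\qquad c_i^{[X,Y]}=X(c_i^Y)-Y(c_i^X).
\end{equation}
We may multiply each $H_i$ by a function of $x^i$. So, for each $i$, we can arrange $c_i^X=0$ for one chosen $X$ with $X^i\ne0$.

More generally, let $\g$ be a Lie algebra of diagonal fields. A solution of \eqref{ED1} is \emph{$\g$-invariant} if it comes with \emph{multipliers} $c_i^X(x^i)$, linear in $X\in\g$, that satisfy \eqref{inv}.

Call an index $k$ \emph{free} if all $\Gamma^i_{ik}$ $(i\ne k)$ vanish and all $\Gamma^i_{ij}$ $(i\ne j)$ are independent of $x^k$. In this case every field $f(x^k)\d_k$ is a symmetry.

\begin{lemma}\label{finite}
If $k$ is not free, the components $X^k$ of the symmetries span a finite-dimensional space.
\end{lemma}

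\begin{pf}
Some equation \eqref{sym} has the form $\sum_l(a_l\,\d_lX^l+b_lX^l)=0$ with $(a_k,b_k)\not\equiv(0,0)$. Restrict it to a line parallel to the $k$-th axis on which $(a_k,b_k)\not\equiv(0,0)$. On this line $a_k\d_kX^k+b_kX^k$ is a linear combination, with constant coefficients, of the fixed functions $a_l,b_l$ $(l\ne k)$. The operator $a_k\d_k+b_k$ has a kernel of dimension at most one, and the claim follows.
\end{pf}

\subsection{The module of the linear system}

We study the operators acting on the solutions of \eqref{L1} by turning them into pseudo-differential operators in one variable. This device is familiar from the theory of commuting differential operators (see \cite{Mumford}).

Let $\K$ be the field of meromorphic functions on the polydisc, and let $\beta$ solve \eqref{ED1}. Let $\M=\M(\beta)$ be the left $\K[\d_1,\dots,\d_n]$-module with generators $\psi_1,\dots,\psi_n$ and relations $\d_j\psi_i=\beta_{ij}\psi_j$ $(i\ne j)$. A solution $\varphi$ of \eqref{L1} is the same as a homomorphism $\M\to\K$, $\psi_i\mapsto\varphi_i$.

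The elements $\d_i^s\psi_i$ span $\M$ over $\K$. They are independent, because \eqref{L1} has a local solution with each $\varphi_i$ arbitrarily prescribed on the $i$-th coordinate line through a point \cite{Darboux,Tsarev}. So each $v\in\M$ is uniquely a sum $\sum_iv_i\psi_i$ with \emph{components} $v_i\in\K[\d_i]$.

We write endomorphisms of $\M$ on the right. The first equation in \eqref{inv} says exactly that
$$\psi_iL_X=(X-c_i^X)\psi_i$$
defines an endomorphism $L_X$. The second says that $[L_X,L_Y]=L_{[X,Y]}$.

Let $\K((\d_i^{-1}))$ be the skew field of formal pseudo-differential operators in $\d_i$. The zero operator has order $-\infty$.

\begin{lemma}\label{symbol}
There is a $\K[\d_i]$-linear map $\sigma_i:\M\to\K((\d_i^{-1}))$ with $\sigma_i(\psi_i)=1$ and the following properties.
\begin{itemize}
\item[(a)] The differential part of $\sigma_i(v)$ is $v_i$.
\item[(b)] For each $v$ there is a nonzero $A\in\K[\d_i]$ such that $Av\in\K[\d_i]\psi_i$, and then $Av=(A\sigma_i(v))\psi_i$. Hence every $\K[\d_i]$-linear map $\tau:\M\to\K((\d_i^{-1}))$ satisfies $\tau(v)=\sigma_i(v)\tau(\psi_i)$.
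\item[(c)] For an endomorphism $P$ put $\sigma_i(P)=\sigma_i(\psi_iP)$. Then $\sigma_i(vP)=\sigma_i(v)\sigma_i(P)$, and $P\mapsto\sigma_i(P)$ is a ring homomorphism. The kernel of $\sigma_i$ in $\M$ is a submodule, stable under all endomorphisms.
\item[(d)] If every $\sigma_i(P)$ has order $\le0$, then $\psi_iP\in\K\psi_i$ for all $i$.
\end{itemize}
\end{lemma}

\begin{pf}
For $j\ne i$ we have
\begin{equation}\label{lower}
\d_i\d_j^s\psi_j=\d_j^s(\beta_{ji}\psi_i)\in\K\psi_i+\sum_{t<s}\K\,\d_j^t\psi_j .
\end{equation}
Define a $\K$-linear map by $\sigma_i(\d_i^s\psi_i)=\d_i^s$ and, recursively in $s$, by $\sigma_i(\d_j^s\psi_j)=\d_i^{-1}\sigma_i(\d_i\d_j^s\psi_j)$. It commutes with $\d_i$. By induction $\sigma_i(\d_j^s\psi_j)$ has negative order, which gives (a).

By \eqref{lower}, the components of the elements $\d_i^sv$ other than the $i$-th have bounded order. So a nontrivial $\K$-linear combination of these elements lies in $\K[\d_i]\psi_i$. This gives (b).

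For (c), apply (b) to $v\mapsto\sigma_i(vP)$. To see that the kernel is a submodule, apply (b) to $v\mapsto\sigma_i(\d_jv)-\d_j(\sigma_i(v))$, where $j\ne i$ and the last $\d_j$ acts on coefficients.

Finally, the $j$-th component of $\psi_iP$ is the differential part of $\sigma_j(\psi_i)\sigma_j(P)$. Under the hypothesis of (d), this operator has negative order if $j\ne i$, and order $\le0$ if $j=i$.
\end{pf}

For a set $S$ of indices put $\M_S=\bigcap_{j\notin S}\ker\sigma_j$. By (a), $\M_S\subset\bigoplus_{i\in S}\K[\d_i]\psi_i$.

\begin{lemma}\label{sep}
Consider a partition of $\{1,\dots,n\}$. Suppose that for any $i,j$ in different parts there is an endomorphism $P$ for which exactly one of $\sigma_i(P)$, $\sigma_j(P)$ is zero. Then $\bigoplus_S\M_S$, where $S$ runs over the parts, has finite codimension in $\M$.
\end{lemma}

\begin{pf}
Let $i\in S$ and $j\notin S$. We first find $v\in\ker\sigma_j$ with $\sigma_i(v)\ne0$. If $\sigma_j(P)=0$, take $v=\psi_iP$. If instead $\sigma_i(P)=0$, then (b) gives a nonzero $A\in\K[\d_i]$ with $A\psi_iP=0$. In this case $v=A\psi_i$ works, because $\sigma_j(v)\sigma_j(P)=0$ and $\sigma_j(P)\ne0$.

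Applying (b) to $v$, we get $A_j\psi_i\in\ker\sigma_j$ for some nonzero $A_j\in\K[\d_i]$. Let $B_i$ be a nonzero common left multiple of the $A_j$, $j\notin S$. Then $\K[\d_i]B_i\psi_i\subset\M_S$. Since this holds for every $i$, the codimension is finite.
\end{pf}

\subsection{L\'evy transformations}

These transformations are classical in the theory of conjugate nets; see \cite{DMMMS,Fer}. Let $\varphi$ be a solution of \eqref{L1} with $\varphi_m\ne0$. The \emph{L\'evy transform} of $\beta$ is given, for $i,j\ne m$, by
\begin{equation}\label{levy}
\tilde\beta_{ij}=\beta_{ij}-\f{\varphi_i\beta_{mj}}{\varphi_m},\qquad
\tilde\beta_{im}=-\f{\varphi_i}{\varphi_m},\qquad
\tilde\beta_{mj}=\varphi_m\,\d_m\f{\beta_{mj}}{\varphi_m}.
\end{equation}
Let $\zeta$ be a solution of $\d_j\zeta_i=\beta_{ji}\zeta_j$ $(i\ne j)$ with $\zeta_m\ne0$. The \emph{adjoint L\'evy transform} is given by
\begin{equation}\label{adj}
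\beta'_{ij}=\beta_{ij}-\f{\beta_{im}\zeta_j}{\zeta_m},\qquad
\beta'_{mj}=\f{\zeta_j}{\zeta_m},\qquad
\beta'_{im}=-\zeta_m\,\d_m\f{\beta_{im}}{\zeta_m}.
\end{equation}
Suppose that $\beta$ is $\g$-invariant. We call $\varphi$ or $\zeta$, and the corresponding transformation, \emph{admissible} if for some $\mu\in\g^*$ and all $X\in\g$ we have, respectively,
$$X(\varphi_i)=(c_i^X+\mu(X))\varphi_i,\qquad X(\zeta_i)=-(c_i^X+\d_iX^i+\mu(X))\zeta_i.$$

\begin{lemma}\label{levylemma}
Both transformations preserve \eqref{ED1}. There is an isomorphism $\M(\tilde\beta)\cong\ker\varphi$, under which the kernel of the map $\tilde\sigma_i$ of $\M(\tilde\beta)$ becomes $\ker\varphi\cap\ker\sigma_i$.

Admissible transformations preserve $\g$-invariance. Only $c_m^X$ changes: it becomes $c_m^X-\d_mX^m$ under \eqref{levy}, and $c_m^X+\d_mX^m$ under \eqref{adj}. In the first case the new $L_X$ is the restriction of the old one, and the transformation is inverted by an admissible adjoint transformation.
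\end{lemma}

\begin{pf}
Put $w=\varphi_m^{-1}\psi_m$, $\tilde\psi_i=\psi_i-\varphi_iw$ for $i\ne m$, and $\tilde\psi_m=\varphi_m\d_mw$. The elements $\tilde\psi_i$ lie in $\ker\varphi$. For $j\ne m$ we have $\d_jw=\varphi_m^{-1}\beta_{mj}\tilde\psi_j$ and $\d_m\tilde\psi_j=-\varphi_j\d_mw$. These identities give $\d_j\tilde\psi_i=\tilde\beta_{ij}\tilde\psi_j$ for all $i\ne j$.

The element $\d_m^s\tilde\psi_m$ has leading term $\d_m^{s+1}\psi_m$. For $i\ne m$, the element $\d_i^s\tilde\psi_i$ has leading term $\d_i^s\psi_i$ modulo $\K\psi_m$. So these elements form a basis of $\ker\varphi$. Comparing $\d_k\d_j\tilde\psi_i$ with $\d_j\d_k\tilde\psi_i$ now gives \eqref{ED1} for $\tilde\beta$, and we obtain the isomorphism. By Lemma \ref{symbol}(b), $\sigma_i(v)=\tilde\sigma_i(v)\sigma_i(\tilde\psi_i)$ on $\ker\varphi$. Since $\sigma_i(\tilde\psi_i)\ne0$, the kernels agree.

If $\varphi$ is admissible, then $wL_X=(X+\mu(X))w$. Therefore
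$$\tilde\psi_iL_X=(X-c_i^X)\tilde\psi_i\quad(i\ne m),\qquad \tilde\psi_mL_X=(X-c_m^X+\d_mX^m)\tilde\psi_m.$$
This proves the statements on \eqref{levy}. Up to the sign of the $m$-th row and column, \eqref{adj} is \eqref{levy} for the transposed matrix, whose multipliers are $-c_i^X-\d_iX^i$. This proves the statements on \eqref{adj}.

Finally, substitution shows that $\zeta_m=1/\varphi_m$, $\zeta_j=\beta_{mj}/\varphi_m$ is an admissible adjoint solution for $\tilde\beta$, and that it transforms $\tilde\beta$ back into $\beta$.
\end{pf}

\section{From bi-flat $F$-manifolds to the Darboux-Egorov system}

We begin with the general statement. It applies in particular to the Lie algebra generated by the units of any family of compatible flat structures.

\begin{theorem}\label{general}
Let $\g$ be a Lie algebra of symmetries of a semisimple flat structure, containing its unit $e$. Near a generic point there are adapted coordinates, a choice of Lam\'e coefficients and a partition of $\{1,\dots,n\}$ with the following property. The rotation coefficients are obtained by finitely many admissible adjoint L\'evy transformations from a $\g$-invariant solution $\hat\beta$ of \eqref{ED1} which is block diagonal for the partition. Each part $S$ with more than one element is of one of the following types.
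\begin{itemize}
\item[(A)] On $S$, the fields of $\g$ have constant components and constant multipliers.
\item[(B)] The restriction of $\g$ to $S$ is spanned by
$$T_S=\sum_{i\in S,\ \epsilon_i=1}\d_i\ne0,\qquad D_S=\sum_{i\in S}\epsilon_ix^i\d_i,\qquad\epsilon_i=\pm1,$$
and for $i,j\in S$
\begin{equation}\label{typeB}
T_S(\hat\beta_{ij})=(\lambda_ix^i-\lambda_jx^j)\hat\beta_{ij},\qquad D_S(\hat\beta_{ij})=(d_i-d_j-\epsilon_j)\hat\beta_{ij}.
\end{equation}
Here $d_i,\lambda_i$ are constants, and $\lambda_i=0$ if $\epsilon_i=1$.
\item[(C)] Equations \eqref{typeB} hold with all $\epsilon_i=1$ and $\lambda_i=0$, and the restriction of $\g$ to $S$ is spanned by $T_S$, $D_S$ and $C_S=\sum_{i\in S}(x^i)^2\d_i$.
\end{itemize}
Conversely, let $\beta$ be obtained in this way, and let $H$ be an admissible solution of \eqref{L1} with all $H_i\ne0$. Then the elements of $\g$ with nowhere vanishing components are the units of pairwise compatible flat structures with $\Gamma^i_{ij}=\d_j\ln H_i$.
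\end{theorem}

\begin{pf}
The converse follows from Lemma \ref{levylemma}, equation \eqref{XH} and Proposition \ref{crit}. We prove the direct statement in five steps.

\medskip\noindent
{\bf Step 1: the Lie algebra.} Enlarge $\g$ by all fields $f(x^k)\d_k$ with $k$ free. This is harmless, since each free index will form a part by itself. By Lemma \ref{finite}, the fields of $\g$ supported on the other indices form a finite-dimensional Lie algebra. Let $\fr$ be its radical and $\mathfrak l$ a Levi factor.

By Lie's classification (see \cite{Olver}), a nonzero finite-dimensional Lie algebra of vector fields in one variable is, in a suitable coordinate near a generic point, one of
$$\langle\d\rangle,\qquad\langle\d,x\d\rangle,\qquad\langle\d,x\d,x^2\d\rangle\cong\mathfrak{sl}_2.$$
We apply this to the $i$-th components, for each index $i$ which is not free. We call $i$ \emph{abelian} in the first case. All other indices, including the free ones, are \emph{nonabelian}.

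The radical projects to zero in the third case, and $\mathfrak l$ projects to zero in the first two. An index of the third kind lies in the support of exactly one simple ideal of $\mathfrak l$, and this ideal projects isomorphically onto $\mathfrak{sl}_2$. Fix a standard basis of the ideal. At each index of its support we can choose the coordinate so that this basis becomes $\d,x\d,x^2\d$. Thus
$$\g=\fr\oplus\bigoplus_\alpha\g_\alpha,$$
where the summands have disjoint supports, and $\g_\alpha$ is either a copy of $\mathfrak{sl}_2$ or the algebra of a free index. Each $\g_\alpha$ contains the fields $T_\alpha=\sum\d_i$ and $D_\alpha=\sum x^i\d_i$, summed over its support, and is generated as an ideal by $T_\alpha$.

Put $\fb=\fr\oplus\bigoplus_\alpha\langle T_\alpha,D_\alpha\rangle$ and $\fn=[\fb,\fb]$. The elements of $\fn$ are constant fields supported on nonabelian indices. For nonabelian $i$, the formula $\chi_i(X)=\d_iX^i$ defines a nonzero character of $\fb$, and $\fh_i=\{Y\in\fn:Y^i=0\}$ is a hyperplane of $\fn$. We have $[Y,X]^i=\chi_i(X)Y^i$ for $Y\in\fn$ and $X\in\fb$. Hence $\fn$ is spanned by \emph{weight vectors}, that is, fields $Y\ne0$ with $[Y,X]=\chi(X)Y$ for all $X\in\fb$. The weight $\chi$ equals $\chi_i$ for every $i$ in the support of $Y$. In particular $\chi\ne0$, and vectors of different weights have disjoint supports.

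\medskip\noindent
{\bf Step 2: nonabelian indices.} We use the multipliers \eqref{XH} and write
$$\sigma_i(X)=\sigma_i(L_X)=X^i\d_i-c_i^X+\text{terms of negative order}.$$
The homomorphism $H:\M\to\K$ vanishes on the image of every $L_X$, and all $H_i$ are nonzero. So Lemma \ref{symbol}(d) gives the following fact.
\begin{itemize}
\item[$(*)$] If $P$ is a nonempty product of operators $L_X$, and every $\sigma_k(P)$ has order $\le0$, then $P=0$.
\end{itemize}
Let $Y\in\fn$ have weight $\chi$, and suppose that $\sigma_k(Y)\ne0$, with leading term $t\,\d_k^m$. The coefficient of $\d_k^m$ in $[\sigma_k(Y),\sigma_k(X)]=\chi(X)\sigma_k(Y)$ gives
\begin{equation}\label{lead}
m\,\d_kX^k-X^k\,\d_k\ln t=\chi(X),\qquad X\in\fb.
\end{equation}
Suppose that $k$ is nonabelian. Taking $X\in\fn$ with $X^k\ne0$ we get $\d_kt=0$. Therefore $\chi=m\chi_k$ and $m\ne0$. It follows that, if $Y^k=0$, then $\sigma_k(Y)$ has negative order, and that it vanishes if in addition $\chi=\chi_k$.

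We claim that for nonabelian $i$
\begin{equation}\label{kernel}
\{Y\in\fn:\sigma_i(Y)=0\}=\fh_i.
\end{equation}
The left side is clearly contained in $\fh_i$. Since $\fh_i$ is spanned by weight vectors, it remains to consider $Y\in\fh_i$ of weight $\chi\ne\chi_i$. Choose a weight vector $Y'\notin\fh_i$. It has weight $\chi_i$, so $Y$ and $Y'$ have disjoint supports. At a nonabelian index $k$, one of $\sigma_k(Y)$, $\sigma_k(Y')$ has negative order and the other has order $\le1$. At an abelian index both have order $\le0$. By $(*)$, $L_YL_{Y'}=0$. Since $\sigma_i(Y')\ne0$, we conclude that $\sigma_i(Y)=0$.

\medskip\noindent
{\bf Step 3: abelian indices.} Let $i$ be abelian. We claim that the kernel of $\sigma_i$ on $\fn$ is either $\fn$ or one of the hyperplanes $\fh_j$. Otherwise $\fn\ne0$, and for each nonabelian $j$ we can choose $Y_j\in\fh_j$ with $\sigma_i(Y_j)\ne0$. Put $P=\prod_jL_{Y_j}$. By \eqref{kernel}, $\sigma_k(P)=0$ for nonabelian $k$. For abelian $k$, $\sigma_k(P)$ has order $\le0$. So $P=0$ by $(*)$, which contradicts $\sigma_i(P)\ne0$.

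We now define the partition: two indices are in the same part when their maps $\sigma_i$ have the same kernel on $\fn$. It satisfies the hypothesis of Lemma \ref{sep}. It is not affected by rescaling the $H_i$ or by changing adapted coordinates.

\medskip\noindent
{\bf Step 4: normal forms.} Consider first the part, if there is one, on which $\sigma_i(\fn)=0$. Its indices are abelian. The kernel of $\sigma_i$ on $\g$ is an ideal containing $\fn$, so it contains $[\g,\g]$. Normalize $c_i^e=0$. Then $e(c_i^X)=c_i^{[e,X]}=0$, so the multipliers are constant. This is the form required in (A).

Let $S$ be any other part. Its nonabelian indices form a nonempty set $S_+$ with a common hyperplane $\fh$. Choose a weight vector $Y\notin\fh$, of weight $\chi$. Then $Y^i\ne0$ and $\chi_i=\chi$ on $S_+$. For abelian $i\in S$, equation \eqref{lead} becomes
\begin{equation}\label{ab}
\chi(X)=-X^i\,\d_i\ln t,\qquad X\in\fb.
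\end{equation}

Suppose that $S_+$ meets the support of some $\g_\alpha$. Then it equals this support, and we take $Y=T_\alpha$, $Z=D_\alpha$. Equation \eqref{ab} fails for $X=D_\alpha$, so $S=S_+$. Thus $S$ is a single free index, or $\g$ restricts to $S$ as in (C).

Otherwise $S$ lies in the support of $\fr$. Choose $Z\in\fr$ with $\chi(Z)=1$. By affine changes of coordinates we arrange $Y^i=1$ and $Z^i=x^i$ on $S_+$. For $i\in S\setminus S_+$, equation \eqref{ab} gives $Z^i\ne0$ and $X^i=\chi(X)Z^i$. There we choose a new coordinate in which $Z^i=-x^i$. For $X\in\fr$, the field $X'=X-\chi(X)Z$ vanishes on $S\setminus S_+$. On $S_+$ it is constant, so it agrees there with $[X',Z]\in\fn=\fh\oplus\mathbb CY$. Hence $X'$ restricts to a multiple of $Y$ on $S$, and $\g$ restricts to $S$ as in (B).

In both cases $[Y,Z]=Y$, so $c_i^Y=Y(c_i^Z)-Z(c_i^Y)$. Normalize $c_i^Y=0$ on $S_+$ and $c_i^Z=0$ on $S\setminus S_+$. Then
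\begin{equation}\label{mult}
c_i^Y=\lambda_ix^i,\qquad c_i^Z=d_i\qquad(i\in S),
\end{equation}
with constants $d_i,\lambda_i$, and $\lambda_i=0$ on $S_+$.

\medskip\noindent
{\bf Step 5: splitting.} Put $\N=\bigoplus_S\M_S$. This submodule is $\g$-stable by Lemma \ref{symbol}(c), and $\delta=\dim_\K\M/\N$ is finite by Lemma \ref{sep}. By Steps 2 and 3, $\sigma_i(T_\alpha)=0$ for all $i$ outside the part on which $\g_\alpha$ is supported. Hence $\M L_{T_\alpha}\subset\N$. So $T_\alpha$, and with it the whole ideal $\g_\alpha$, acts by zero on $\M/\N$. Thus $\g$ acts on $\M/\N$ through the solvable algebra $\fr$.

On a smaller polydisc, $\M/\N$ is given by a holomorphic flat connection of rank $\delta$. The solutions of \eqref{L1} vanishing on $\N$ therefore form a complex vector space of dimension $\delta$, on which $\g$ acts through $\fr$. If $\delta>0$, Lie's theorem gives a common eigenvector $\varphi\ne0$, that is, an admissible solution. Choose $m$ with $\varphi_m\ne0$. By Lemma \ref{levylemma}, $\ker\varphi$ is the module of an admissible L\'evy transform of $\beta$. It contains $\N$ with codimension $\delta-1$, and $\g$ still acts on the quotient through $\fr$.

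After $\delta$ steps we reach a $\g$-invariant solution $\hat\beta$ with $\M(\hat\beta)=\N$. Denote its generators by $\hat\psi_i$. By Lemma \ref{levylemma} and Lemma \ref{symbol}(a), $\M_S\subset\bigoplus_{i\in S}\K[\d_i]\hat\psi_i$. Equality holds, since the $\M_S$ add up to the whole module. For $i\in S$ and $j\notin S$ we get $\hat\beta_{ij}\hat\psi_j=\d_j\hat\psi_i\in\M_S$, and so $\hat\beta_{ij}=0$.

The changes $c_m^X\mapsto c_m^X-\d_mX^m$ preserve the forms of the multipliers found in Step 4. So \eqref{typeB} follows from \eqref{inv} and \eqref{mult}. Finally, each of the $\delta$ steps is inverted by an admissible adjoint transformation.
\end{pf}

We can now remove the additional assumption from Theorem 2.2 of \cite{L}.

\begin{theorem}\label{main}
Let $(M,\nabla^{(1)},\nabla^{(2)},\circ,*,e,E)$ be a nondegenerate semisimple bi-flat $F$-manifold of dimension $n$. Near a generic point, in suitable adapted coordinates, its rotation coefficients are obtained from a block diagonal solution of (\ref{ED1},\ref{ED2}) by at most $n$ adjoint L\'evy transformations, admissible for $e$ and $E$. On each block of size greater than one, $e^i=p(x^i)$ and $E^i=q(x^i)$, where $p,q$ are polynomials of degree at most two depending only on the block.

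If $n\le3$, no transformation is needed: $\Gamma^i_{ij}=\d_j\ln H_i$ for a solution of \eqref{ED1}--\eqref{L2}.
\end{theorem}

\begin{pf}
Apply the previous proof to the Lie algebra generated by $e$ and $E$. Since no ratio $E^i/e^i$ is constant, there are no abelian indices. The algebra $\fr$ is generated by the projections of $e$ and $E$. So $[\fr,\fr]$ is the ideal generated by their bracket, and it is spanned by the weight components of this bracket. Hence all weight spaces of $\fn$ have dimension one, and the parts are the supports of the weight vectors. In the coordinates of Step 4 these vectors are $T_S=\sum_{i\in S}\d_i$.

By \eqref{ED1}, each block of $\hat\beta$ depends only on its own variables. All $\epsilon_i$ equal $1$, so \eqref{typeB} gives \eqref{ED2}. The form of $e$ and $E$ follows from (B) and (C).

By \eqref{kernel}, $\M L_{T_S}\subset\M_S$, and so $\M L_T\subset\N$. The element $(\d_i^s\psi_i)L_T$ equals $\d_i^{s+1}\psi_i$ plus terms of order at most $s$. Therefore $\psi_1,\dots,\psi_n$ span $\M/\N$, and $\delta\le n$.

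All multipliers $c_i^{T_S}$ vanish, by the normalization if $i\in S$ and by \eqref{kernel} if $i\notin S$. So $T_S(H_i)=0$ for all $S$ and $i$. In particular, if $S=\{k\}$ then $k$ is free. For $n\le3$ at most one part has more than one element, and therefore $D$ belongs to the enlarged algebra $\g$. From $[T,D]=T$ and $c_i^T=0$ it follows that $c_i^D$ is constant. This is \eqref{L2}, and \eqref{ED2} follows from \eqref{inv}.
\end{pf}

\begin{remark}
Type (C) is cut out of (\ref{ED1},\ref{ED2}) by an algebraic condition. By \eqref{inv}, the multipliers of $C_S$ are $2d_ix^i$. Apply $C_S-(x^i+x^j)D_S+x^ix^jT_S$ to $\hat\beta_{ij}$. This shows that invariance under $C_S$ is equivalent to
$$\sum_{k\in S\setminus\{i,j\}}(x^k-x^i)(x^k-x^j)\hat\beta_{ik}\hat\beta_{kj}=(d_i+d_j+1)(x^i-x^j)\hat\beta_{ij}.$$
In other words, $V^2-V$ is diagonal, where $V_{ij}=(x^j-x^i)\hat\beta_{ij}-d_i\delta_{ij}$. Compare the condition on the spectrum of tri-Hamiltonian Frobenius manifolds in \cite{Romano}.
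\end{remark}

\section{The case $n=3$ and Painlev\'e equations}

For $n=3$, equations \eqref{ED1} are the three-wave system. Its similarity reductions to Painlev\'e equations are known \cite{Kitaev,JKT}. We determine which of them come from bi-flat $F$-manifolds, and give the short computations in full.

\begin{theorem}\label{three}
Let $M$ be a three-dimensional semisimple bi-flat $F$-manifold on which $E\circ$ has distinct eigenvalues. Near a generic point, either its rotation coefficients are obtained by adjoint L\'evy transformations from products of powers and exponentials, or one of the following holds.
\begin{itemize}
\item[(i)] No eigenvalue is constant. The rotation coefficients solve (\ref{ED1},\ref{ED2}), which reduces to Painlev\'e VI by \cite[Theorem 4.1]{L}.
\item[(ii)] Exactly one eigenvalue is constant. The equations for the rotation coefficients reduce to
\begin{equation}\label{P}
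(sf'')^2=\big(\rho-\theta f'-\lambda(sf'-f)\big)^2+4f'(\kappa-f')(sf'-f),
\end{equation}
with constants $\rho,\theta,\kappa$ and $\lambda\in\{0,1\}$. This is the sigma form of Painlev\'e V if $\lambda=1$. If $\lambda=0$ it is the sigma form of Painlev\'e III, degenerate when $\kappa=0$.
\item[(iii)] All eigenvalues are constant. The equations reduce to $(f')^2=R(f)$, with $R$ a cubic polynomial.
\end{itemize}
Conversely, if $(\lambda,\kappa)\ne(0,0)$, every solution of \eqref{P} with $f''\not\equiv0$ comes from such a manifold.
\end{theorem}

\begin{pf}
Apply Theorem \ref{general} to the algebra generated by $e$ and $E$. The eigenvalues are $E^i/e^i$. On a part of type (B) they take the same constant value at all indices with $\epsilon_i=-1$, so there is at most one such index. On a part with two elements, the invariance under two independent fields determines $\hat\beta_{ij}$ up to a constant factor, and it is a product of powers and exponentials. This gives the first alternative, unless there is only one part. In that case $\N=\M$ and $\beta=\hat\beta$. Type (C), and type (B) with all $\epsilon_i=1$, give (i). Below we write $d_{ij}=d_i-d_j$.

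\medskip\noindent
{\bf Type (A).} We may take $e=\sum_i\d_i$, $c_i^e=0$ and $c_i^E=d_i$. Choose linear functions $s=\sum_ik_ix^i\ne0$ and $\xi$ with $e(s)=E(s)=e(\xi)=0$ and $E(\xi)=1$. All $k_i$ are nonzero, because the eigenvalues are distinct. Then $\beta_{ij}=\exp(d_{ij}\xi)F_{ij}(s)$, and \eqref{ED1} reads
$$k_lF_{ij}'+d_{ij}(\d_l\xi)F_{ij}=F_{il}F_{lj}.$$
Put $w_\pm=F_{12}F_{23}F_{31}\pm F_{21}F_{32}F_{13}$. We get $k_l(F_{ij}F_{ji})'=w_+$ and $w_-'=-\gamma w_+$ for a constant $\gamma$. Choose $f$ with $f'=w_+$. Then $k_lF_{ij}F_{ji}=f+b_l$ and $w_-=\rho-\gamma f$ with constants $b_l,\rho$. Therefore
$$(f')^2=(\rho-\gamma f)^2+4\prod_{l=1}^3\f{f+b_l}{k_l},$$
which is (iii).

\medskip\noindent
{\bf Type (B) with $\epsilon=(1,1,-1)$.} Put $y=x^3$, $s=(x^1-x^2)y$, $\theta=d_{12}$ and $\lambda=\lambda_3$. Rescaling $y$, we may assume $\lambda\in\{0,1\}$. With $g=\exp(\lambda x^2x^3)$, the general solution of \eqref{typeB} is
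\begin{align*}
\beta_{12}&=y^{1-\theta}P/s,&\beta_{13}&=g^{-1}y^{-1-d_{13}}F_{13},&\beta_{23}&=g^{-1}y^{-1-d_{23}}F_{23},\\
\beta_{21}&=y^{1+\theta}Q/s,&\beta_{31}&=g\,y^{1+d_{13}}F_{31},&\beta_{32}&=g\,y^{1+d_{23}}F_{32},
\end{align*}
where $P,Q,F_{ij}$ are functions of $s$. Equations \eqref{ED1} become
\begin{equation}\label{ode}
\begin{aligned}
P'&=\theta P/s+F_{13}F_{32},&\qquad Q'&=-\theta Q/s+F_{23}F_{31},\\
F_{13}'&=-\lambda F_{13}-PF_{23}/s,& F_{31}'&=\lambda F_{31}-QF_{32}/s,\\
F_{23}'&=QF_{13}/s,& F_{32}'&=PF_{31}/s.
\end{aligned}
\end{equation}
Now put $w_\pm=QF_{13}F_{32}\pm PF_{23}F_{31}$. From \eqref{ode},
$$(PQ)'=s(F_{23}F_{32})'=-s(F_{13}F_{31})'=w_+,\qquad w_-'=-(\theta/s+\lambda)w_+.$$
So the function $f=sF_{23}F_{32}-PQ$ satisfies
\begin{equation}\label{rel}
\begin{gathered}
F_{23}F_{32}=f',\qquad F_{13}F_{31}=\kappa-f',\qquad PQ=sf'-f,\\
w_+=sf'',\qquad w_-=\rho-\theta f'-\lambda(sf'-f)
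\end{gathered}
\end{equation}
for some constants $\kappa,\rho$. The identity $w_+^2-w_-^2=4PQF_{13}F_{31}F_{23}F_{32}$ is \eqref{P}.

For $\lambda=1$, the function $h=f+\rho$ satisfies
$$(sh'')^2=\Big(h-sh'+2(h')^2+h'\sum_{k=0}^3\nu_k\Big)^2-4\prod_{k=0}^3(h'+\nu_k),$$
where $\nu_0=0$, $\nu_1=-\kappa$, $\nu_2+\nu_3=-\kappa-\theta$ and $\nu_2\nu_3=\rho$. This is the sigma form of Painlev\'e V \cite{JM}, with arbitrary parameters. For $\lambda=0$, put $h=f-\kappa s/2+\theta^2/4$ and $\rho_1=\rho-\theta\kappa/2$. Then
$$(sh'')^2+\big(4(h')^2-\kappa^2\big)(sh'-h)+2\rho_1\theta h'=\rho_1^2+\f{\kappa^2\theta^2}{4}.$$
For $\kappa\ne0$ this is the sigma form of Painlev\'e III \cite{Okamoto}, with arbitrary parameters $\theta_0=\theta$ and $\theta_\infty=2\rho_1/\kappa$.

\medskip\noindent
{\bf The converse.} Let $f$ solve \eqref{P}, with $f''\not\equiv0$. Choose $s_0\ne0$ at which $f''$, $f'$, $\kappa-f'$ and $sf'-f$ are nonzero. Define $w_\pm$ at $s_0$ by the last line of \eqref{rel}. Then $w_++w_-\ne0$ by \eqref{P}. Solve \eqref{ode} with the initial values
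$$P=F_{13}=1,\quad Q=sf'-f,\quad F_{31}=\kappa-f',\quad F_{32}=\f{w_++w_-}{2Q},\quad F_{23}=\f{f'}{F_{32}}.$$
These values are nonzero and satisfy \eqref{rel}. So we obtain a solution of \eqref{P} with the same parameters and the same $2$-jet at $s_0$ as $f$. Both solutions satisfy the third-order equation obtained by differentiating \eqref{P} and dividing by $f''$. Hence they coincide.

We now have rotation coefficients, all nonzero, which are invariant under $T_S=\d_1+\d_2$ and $D_S=x^1\d_1+x^2\d_2-x^3\d_3$. It remains to find Lam\'e coefficients. For $i=1,2$, the operator $L_{T_S}$ sends $\d_i^k\psi_i$ to $\d_i^{k+1}\psi_i$ plus lower terms without third component. Modulo these images, $\M$ has the basis $\psi_1,\psi_2,\d_3^k\psi_3$ $(k\ge0)$. The images of the remaining basis elements are
$$\d_3^k(\beta_{31}\psi_1+\beta_{32}\psi_2-\lambda y\psi_3),\qquad k\ge0.$$
If $\lambda=1$, their third components have leading terms $-y\d_3^k$. If $\lambda=0$, the leading terms are $\kappa\d_3^{k-1}$ for $k\ge1$, and $k=0$ gives one relation between $\psi_1$ and $\psi_2$. Thus $\M/\M L_{T_S}$ has dimension $2$ if $\lambda=1$, and dimension $1$ if $\lambda=0\ne\kappa$.

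The solutions of \eqref{L1} vanishing on $\M L_{T_S}$ therefore form, locally, a nonzero finite-dimensional space. It is preserved by $L_{D_S}$, and any eigenvector $H$ is admissible. No component of $H$ vanishes identically, because all $\beta_{ij}$ are nonzero. By Proposition \ref{crit}, $e=D_S$ and $E=D_S+T_S$ define a bi-flat $F$-manifold. The eigenvalues of $E\circ$ are $1+1/x^1$, $1+1/x^2$ and $1$.
\end{pf}

\section{Examples in dimension $n\ge4$}

We finally show that the last statement of Theorem \ref{main} fails in every dimension $n\ge4$. The examples are reciprocal transforms, in the sense of \cite{AL-Reciprocal}, of products of two-dimensional structures. Let $r\ge2$, and let $a_1,\dots,a_r$ be distinct positive integers. For $\alpha=1,\dots,r$ put
$$\xi_\alpha=x^{2\alpha-1}-x^{2\alpha},\qquad A=\sum_{\gamma=1}^r\xi_\gamma^{2a_\gamma+1},\qquad H_{2\alpha-1}=H_{2\alpha}=\f{\xi_\alpha^{a_\alpha}}{A},$$
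$$T_\alpha=\d_{2\alpha-1}+\d_{2\alpha},\qquad W=\sum_{\gamma=1}^r\f{x^{2\gamma-1}\d_{2\gamma-1}+x^{2\gamma}\d_{2\gamma}}{2a_\gamma+1}.$$

\begin{proposition}\label{example}
The functions $\Gamma^i_{ij}=\d_j\ln H_i$ satisfy \eqref{ts}, and their symmetry algebra is spanned by $T_1,\dots,T_r,W$. The fields $e=T$ and $E=W$ define a nondegenerate bi-flat $F$-manifold of dimension $2r$. Its symbols $\Gamma^i_{ij}$ do not come from a solution of \eqref{ED1}--\eqref{L2} in any adapted coordinates. The same holds in dimension $2r+1$ for its product with a one-dimensional nondegenerate bi-flat $F$-manifold.
\end{proposition}

\begin{pf}
Equation \eqref{ts} says that $H_i$ solves
\begin{equation}\label{lap}
\d_j\d_kh=\Gamma^j_{jk}\d_jh+\Gamma^k_{kj}\d_kh
\end{equation}
for distinct $j,k\ne i$. The Lam\'e coefficients $H^0_{2\alpha-1}=H^0_{2\alpha}=\xi_\alpha^{a_\alpha}$ of the product clearly have this property. The function $A$ solves their system \eqref{lap} for all $j\ne k$. The quotient of a solution of \eqref{lap} by $A$ solves \eqref{lap} with each $\Gamma^j_{jk}$ replaced by $\Gamma^j_{jk}-\d_k\ln A$. Hence the $H_i=H_i^0/A$ satisfy \eqref{ts}.

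Let $X$ be a symmetry. By \eqref{XH} and $H_{2\alpha-1}=H_{2\alpha}$, each function $a_\alpha X(\ln\xi_\alpha)-X(\ln A)$ is constant. Subtracting two of them and separating variables, we see that $X(\ln\xi_\alpha)=m_\alpha$ is constant. Then $X(\ln A)=k$ is constant too, which forces $(2a_\alpha+1)m_\alpha=k$. So $X-kW$ annihilates every $\xi_\alpha$, and it is a combination of the $T_\alpha$. Conversely, all these fields satisfy \eqref{XH}. The bi-flat structure is now given by Proposition \ref{crit}.

A solution of \eqref{ED1}--\eqref{L2} in some adapted coordinates would give symmetries $T',D'$ with $[T',D']=T'$ and with no component of $T'$ equal to zero. Since $T'$ is a commutator, $T'=\sum_\alpha b_\alpha T_\alpha$, with all $b_\alpha\ne0$. If $k$ is the coefficient of $W$ in $D'$, we get $k=2a_\alpha+1$ for every $\alpha$. This is impossible. In dimension $2r+1$ the last index is free, and the same argument applies to the first $2r$ components.
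\end{pf}

\begin{remark}
In dimension $2r$ all the $\Gamma^i_{ij}$ of this example are nonzero, and there are $r+1$ compatible flat structures with linearly independent units. When the units are powers of an Euler field, there are in general at most three \cite{AL-multi}. That bound therefore does not extend to arbitrary eventual identities.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AL-DE} A. Arsie and P. Lorenzoni, \emph{From Darboux-Egorov system to bi-flat $F$-manifolds}, arXiv:1205.2468.
\bibitem{AL-Reciprocal} A. Arsie and P. Lorenzoni, \emph{Reciprocal $F$-manifolds}, J. Geom. Phys. 70 (2013).
\bibitem{AL-multi} A. Arsie and P. Lorenzoni, \emph{$F$-manifolds, multi-flat structures and Painlev\'e transcendents}, arXiv:1501.06435.
\bibitem{AL26} A. Arsie and P. Lorenzoni, \emph{Superpotentials for F-manifolds and bi-flat F-structures on the orbit spaces of reflection groups}, arXiv:2611.29736.
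\bibitem{Cotti} G. Cotti, \emph{Riemann-Hilbert-Birkhoff inverse problem for semisimple flat $F$-manifolds, and convergence of oriented associativity potentials}, arXiv:2105.06329.
\bibitem{Darboux} G. Darboux, \emph{Le\c{c}ons sur les syst\`emes orthogonaux et les coordonn\'ees curvilignes}, Gauthier-Villars, Paris, 1910.
\bibitem{DMMMS} A. Doliwa, M. Ma\~nas, L. Mart\'{\i}nez Alonso, E. Medina and P. M. Santini, \emph{Charged free fermions, vertex operators and classical theory of conjugate nets}, arXiv:solv-int/9803015.
\bibitem{Fer} E. V. Ferapontov, \emph{Transformations of quasilinear systems originating from the projective theory of congruences}, arXiv:math/9904170.
\bibitem{JM} M. Jimbo and T. Miwa, \emph{Monodromy preserving deformation of linear ordinary differential equations with rational coefficients. II}, Physica D 2 (1981).
\bibitem{JKT} N. Joshi, A. V. Kitaev and P. A. Treharne, \emph{On the linearization of the Painlev\'e III--VI equations and reductions of the three-wave resonant system}, arXiv:0706.1750.
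\bibitem{KM} H. Kawakami and T. Mano, \emph{Regular flat structure and generalized Okubo system}, arXiv:1702.03074.
\bibitem{Kitaev} A. V. Kitaev, \emph{On similarity reductions of the three-wave resonant system to the Painlev\'e equations}, J. Phys. A 23 (1990).
\bibitem{L} P. Lorenzoni, \emph{Darboux-Egorov system, bi-flat $F$-manifolds and Painlev\'e VI}, arXiv:1207.5979.
\bibitem{Mumford} D. Mumford, \emph{An algebro-geometric construction of commuting operators and of solutions to the Toda lattice equation, Korteweg-de Vries equation and related non-linear equations}, Proc. Int. Symp. on Algebraic Geometry (Kyoto, 1977).
\bibitem{Okamoto} K. Okamoto, \emph{Studies on the Painlev\'e equations. IV. Third Painlev\'e equation $P_{III}$}, Funkcial. Ekvac. 30 (1987).
\bibitem{Olver} P. J. Olver, \emph{Equivalence, Invariants, and Symmetry}, Cambridge University Press, 1995.
\bibitem{Romano} S. Romano, \emph{4-dimensional Frobenius manifolds and Painlev\'e VI}, arXiv:1209.3959.
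\bibitem{Tsarev} S. P. Tsarev, \emph{The geometry of Hamiltonian systems of hydrodynamic type. The generalized hodograph method}, Math. USSR Izv. 37 (1991).
\end{thebibliography}

\end{document}
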